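\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[On normal approximations to Bernoulli convolutions]
{On normal approximations to hypergeometric laws and Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest constant $C$ such that every hypergeometric law with standard deviation $\sigma$ is within Kolmogorov distance $C/\sigma$ of the normal law with the same mean and variance. It is the corresponding constant $C=0.2660\ldots$ for Poisson laws. The same bound holds for every sum of independent Bernoulli variables, and it has a version for the usual approximate variance. An optimal constant was previously known for symmetric hypergeometric laws, by a theorem of Mattner and Schulz.

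The proof is variational: first and second order optimality conditions force an extremal limit of Bernoulli convolutions to be a Poisson law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Aim}
Extending a result of Hipp and Mattner~\cite{HM} on binomial laws, Mattner and Schulz~\cite{MS} proved that a symmetric hypergeometric law with standard deviation $\sigma>0$ has Kolmogorov distance less than $1/(\sqrt{8\pi}\,\sigma)$ from the normal law with the same mean and variance, and that this constant is optimal. Our aim is to drop the symmetry assumption and still obtain the optimal constant. We do this in the much larger class of all Bernoulli convolutions.

\subsection{Background: Berry-Esseen for Bernoulli summands}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $F$ be the distribution function of a sum of independent Bernoulli variables with variances $v_i$, where $\sigma^2=\sum v_i>0$, and let $G$ be the normal distribution function with the same mean and variance. Put $L=\sigma^{-3}\sum v_i(1-2v_i)$ and $L'=\sigma^{-3}\sum v_i^{3/2}$. The general bounds announced by Shevtsova~\cite{Sh13} read here
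\[
\|F-G\|_\infty\le\min\{0.5583\,L,\ 0.3057\,(L+L')\}.
\]
The first gives $0.5583/\sigma$, as noted in~\cite{MS}. Since $1-2v_i+\sqrt{v_i}\le\frac98$, the second gives $0.3440/\sigma$. This is the best previous bound of this form known to us.

Esseen's constant $C_{\mathrm E}=(3+\sqrt{10})/(6\sqrt{2\pi})=0.4097\ldots$ is a lower bound for the classical Berry-Esseen constant; see~\cite{HC} for recent progress on its conjectured optimality. As $\sigma L$ can be close to $1$, even a bound $C_{\mathrm E}L$ would yield no constant below $0.4097$ in our problem.

\subsection{Hypergeometric laws, Bernoulli convolutions, and their limits}
A \emph{Bernoulli convolution} is the law of a finite sum of independent Bernoulli variables. Equivalently, its generating function is a polynomial with only real zeros. By~\cite{VM}, this applies to the \emph{hypergeometric} law of the number of red balls among $n$ drawn without replacement from $N$ balls, of which $r$ are red. For $N\ge2$, its variance and its usual approximate variance are
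\[
\sigma^2=\frac{nr(N-r)(N-n)}{N^2(N-1)},\qquad \sigma_0^2=\frac{N-1}{N}\,\sigma^2 .
\]

We write $\Pi_a$ or $\Pi'_a$ for a Poisson variable with mean $a\ge0$, and $\pi_a(k)=\PP(\Pi_a=k)$. Let $\cC$ be the class of the laws of
\begin{equation}\label{class}
S=\Pi_a-\Pi'_b+\sum_{i}\xi_i-\sum_{i}\xi'_i-k ,
\end{equation}
where $a,b\ge0$, $k\in\Z$, all variables are independent, and the $\xi_i,\xi_i'$ are Bernoulli with summable parameters. This class contains the Bernoulli convolutions and is closed under reflection and integer translation. Its members are limits of translated Bernoulli convolutions, and hence have log-concave mass functions.

Each nondegenerate $\xi_i$ or $1-\xi_i'$ is called a \emph{Bernoulli factor} of $S$. If $\xi$ is such a factor, its parameter is written $p=1-q$, and $S-\xi$ is independent of $\xi$.

\subsection{The main result}
For $k\in\N_0$ and $a>0$, put
\[
J_k(a)=\sqrt a\left(\PP(\Pi_a\le k)-\Phi\Big(\frac{k-a}{\sqrt a}\Big)\right),\qquad C=\sup_{k,a}J_k(a).
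\]

\begin{Thm}\label{main}
{\rm\textbf{(a)}} Let $F$ be the distribution function of a hypergeometric law, or of any Bernoulli convolution, with mean $\mu$ and standard deviation $\sigma>0$. Let $G$ be the normal distribution function with mean $\mu$ and standard deviation $\tau>0$, where $\sigma^2-\frac18\le\tau^2\le\sigma^2$. Then
\begin{equation}\label{mainineq}
\|F-G\|_\infty<\frac{C}{\tau}.
\end{equation}

{\rm\textbf{(b)}} We have $0.26601<C<0.2661$. No smaller constant is possible in \eqref{mainineq}, even if $\tau=\sigma$ and only hypergeometric laws, or only binomial laws, are admitted.

{\rm\textbf{(c)}} With $\le$ in place of $<$, \eqref{mainineq} holds for all laws in $\cC$. Equality occurs, but only with $\tau=\sigma$ and a translated, possibly reflected, Poisson law.
\end{Thm}

\begin{Rem}\label{rem}
{\rm\textbf{(a)}} For hypergeometric laws, every $\tau\in[\sigma_0,\sigma]$ is admissible in \eqref{mainineq}. This is the range considered in~\cite{MS}.

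{\rm\textbf{(b)}} The best constant in the limit $\sigma\to\infty$ is $c_0=2/(3\sqrt{2\pi})=0.26596\ldots$, which is slightly smaller than $C$.

{\rm\textbf{(c)}} If $\tau\ge1$, then also $\|F-G\|_\infty\ge(\Phi(1)-\frac12)/(2\tau)=0.17\ldots/\tau$.
\end{Rem}

The proofs of the theorem and the remark conclude Section~\ref{sec4}.

For symmetric hypergeometric laws, the constant $1/\sqrt{8\pi}$ of~\cite{MS} is of course smaller than $C$. For binomial laws with parameter $p=1-q$, Schulz~\cite{Sc} proved the bound $C_{\mathrm E}(p^2+q^2)/\sigma$; see also~\cite{ZNC}. Our bound is smaller than his when $\min\{p,q\}\le0.22$.

The value $J_6(6.42)=0.26601\ldots$ was found by Shevtsova~\cite{Sh14} as a lower bound in the Berry-Esseen problem for compound Poisson laws. We do not identify the pair $(k,a)$ at which $C$ is attained.

\subsection{The method of proof}
We maximize the normalized error over $\cC$ and vary the parameters of a maximizer. This approach goes back to Hoeffding~\cite{Ho}. Baillon, Cominetti and Vaisman~\cite{BCV} applied optimality conditions to point probabilities of Bernoulli convolutions, and their sharp bound is attained in $\cC$.

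Here the optimality conditions are combined with a summation identity of Stein's type and with the sign pattern of second differences. This leaves three types of maximizers: a Poisson variable, a Poisson plus one Bernoulli variable, and a difference of two Poisson variables (Lemma~\ref{types}). The last two are excluded in Lemmas~\ref{notII} and~\ref{notIII}. Sections~\ref{sec2} and~\ref{sec3} supply the auxiliary estimates. The only numerical work is the evaluation of explicit functions at the points indicated.

\section{Some standard inequalities}\label{sec2}
Put $M(z)=(1-\Phi(z))/\varphi(z)=\int_0^\infty\e^{-zu-u^2/2}\,du$, a convex function on $\mathbb R$. We write $\nabla f(n)=f(n)-f(n-1)$. The following facts are quoted from the literature.

\begin{Lem}\label{quoted}
{\rm\textbf{(a)}} {\rm\cite[7.1.13]{AS}} For $z\ge0$, we have $\frac2\pi M(z)^2+zM(z)\le1$.

{\rm\textbf{(b)}} {\rm\cite{Am}} For $\nu\ge0$ and $u>0$, the modified Bessel functions satisfy
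\[
\frac{I_{\nu+1}(u)}{I_\nu(u)}\le\frac{u}{\nu+\frac12+\sqrt{u^2+(\nu+\frac12)^2}} .
\]

{\rm\textbf{(c)}} For $k\in\N$, write $\pi_k(k)=\e^{-\vartheta_k}/\sqrt{2\pi k}$ and $\PP(\Pi_k\le k)-\frac12=(1-\theta_k)\pi_k(k)$. By Stirling's series and by {\rm\cite{FGKP}}, respectively,
\[
\frac1{12k}-\frac1{360k^3}\le\vartheta_k\le\frac1{12k},\qquad \theta_k\ge\frac13+\frac4{135(k+\frac8{45})}.
\]

{\rm\textbf{(d)}} {\rm\cite{BCV}} If $S$ as in \eqref{class} has variance $\sigma^2$, then $\sigma\PP(S=0)<0.469$.
\end{Lem}

The next lemma is a form of Schoenberg's variation diminishing property.

\begin{Lem}\label{shape}
Let $h$ be the mass function of \eqref{class} with $a>0$, and let $c=\nabla^2h$. If $c(n-1)<0\le c(n)$, then $c(n+1)>0$ and $c(m)\ge0$ for all $m>n$.
\end{Lem}
\begin{proof}
The sequence $(1,-2,1)$ has no positive term between two negative ones. This property is preserved by convolution with a Bernoulli law and by limits. So it is shared by the sequence
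\[
c_\eps(m)=\e^{\eps}\sum_{l\ge0}\frac{(-\eps)^l}{l!}\,c(m-l),
\]
which belongs to $a-\eps$ in place of $a$. For small $\eps>0$, we have $c_\eps(n-1)<0<c_\eps(n)$. If $c(m)<0$ for some $m>n$, or if $c(m)=0$ for $m=n+1$, then also $c_\eps(m)<0$, a contradiction.
\end{proof}

\begin{Lem}\label{edge}
Uniformly over $S$ as in \eqref{class} with mean $\mu$, variance $\sigma^2\ge1$, and third cumulant $\kappa_3$, we have, with $z=-\mu/\sigma$,
\[
\sigma\big(\PP(S\le0)-\Phi(z)\big)=\varphi(z)\Big(\frac12+\frac{\kappa_3}{6\sigma^2}(1-z^2)\Big)+O(\sigma^{-1})\le c_0+O(\sigma^{-1}).
\]
\end{Lem}
\begin{proof}
Let $\psi$ be the characteristic function of $S-\mu$, and let $v=\sigma^2$. Considering each summand separately gives $|\kappa_3|\le v$, $|\psi(u)|\le\e^{-v(1-\cos u)}$, and $\log\psi(u)=-vu^2/2-i\kappa_3u^3/6+O(vu^4)$ for $|u|\le1$. Hence
\[
\psi(u)=\e^{-vu^2/2}\big(1-i\kappa_3u^3/6\big)+O\big((vu^4+v^2u^6)\e^{-vu^2/5}\big)\qquad\text{for }|u|\le\pi.
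\]
Insert this into
\[
\PP(S\le0)=\frac12+\frac1{2\pi}\int_0^\pi\frac{\EE\sin((\frac12-S)u)}{\sin(u/2)}\,du .
\]
Dropping the remainder, replacing $\sin(u/2)$ by $u/2$, and extending the integral to infinity each cost $O(1/v)$. The result is $\Phi(z')+\kappa_3(1-z'^2)\varphi(z')/(6\sigma^3)$ with $z'=z+1/(2\sigma)$. Finally, $|1-z^2|\varphi(z)\le\varphi(0)$.
\end{proof}

\section{Poisson distribution function inequalities}\label{sec3}

\begin{Lem}\label{local}
Let $k\in\N$, $a=k\e^{2h}$, and $z=(k-a)/\sqrt a=-2\sqrt k\sinh h$. Then, with some $\lambda\in[0,1]$,
\[
\log\frac{\sqrt a\,\pi_a(k)}{\varphi(z)}=h-\vartheta_k-k(\sinh2h-2h)=h\Big(1-\frac{\lambda z^2}3\Big)-\vartheta_k .
\]
\end{Lem}
\begin{proof}
The first equality follows from $\pi_a(k)=\pi_k(k)\e^{k-a+2kh}$. For the second, use $\sinh2h-2h=4\int_0^h\sinh^2u\,du$ and $|\sinh u|\le|(u/h)\sinh h|$ for $|u|\le|h|$.
\end{proof}

\begin{Lem}\label{poisson}
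If $k\in\N$, $k\le a\le k+1$, and $J_k'(a)=0$, then $J_k(a)<0.2661$.
\end{Lem}
\begin{proof}
Let $h$ and $z$ be as in Lemma~\ref{local}, and let $\mu=a-k$. We have $2aJ_k'=J_k-\Lambda$ with $\Lambda(a)=2a^{3/2}\pi_a(k)-(a+k)\varphi(z)$. On $[k,k+1]$, Lemma~\ref{local} gives $\sqrt a\,\pi_a(k)\ge0.9\,\varphi(z)$, and so
\[
\Lambda'(a)=(3-2\mu)\sqrt a\,\pi_a(k)-\varphi(z)+\frac{\mu(a+k)^2}{2a^2}\varphi(z)>0 .
\]
Thus $(J_k-\Lambda)/\sqrt a$, whose derivative is $-\Lambda'/\sqrt a$, decreases. If $J_k(a_0)<\Lambda(a_0)$, then a critical point $a$ therefore satisfies $a<a_0$ and $J_k(a)=\Lambda(a)<\Lambda(a_0)$. The following values, rounded to five decimals, settle $k\le4$.
\[
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
a_0&1.4355&2.4275&3.4243&4.42255\\
J_k(a_0)&0.26541&0.26587&0.26597&0.26600\\
\Lambda(a_0)&0.26568&0.26595&0.26604&0.26605
\end{array}
\]

Now let $\eps=1/k\le\frac15$. Put $\nu=2kh\in[0,1]$ and $D(\nu)=\e^{-h}J_k(a)/\varphi(0)$. As $0.667\,\varphi(0)<0.2661$, it suffices to show $D(\nu)<0.667\,\e^{-h}$. Lemma~\ref{quoted}(c) gives
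\[
D(0)=\e^{-\vartheta_k}(1-\theta_k)\le\tfrac23-\tfrac{23}{270}\eps+0.0105\,\eps^2 .
\]
By Lemma~\ref{local}, $D'(\nu)=\e^{-z^2/2}(\cosh h-\e^{E})$, where
\[
E=2h-\vartheta_k-k(\sinh2h-2h)\ge E_0:=\eps(\nu-\tfrac1{12})-0.168\,\eps^2\nu^3\ge-\tfrac1{60}.
\]
We have $\e^{E_0}\ge1+E_0+0.49E_0^2$ and $\cosh h\le1+0.126\,\eps^2\nu^2$. Hence
\[
\cosh h-\e^E\le\eps(\tfrac1{12}-\nu)+\eps^2\big(0.126\,\nu^2-0.49(\nu-\tfrac1{12})^2+0.201\,\nu^3\big).
\]
The right side is at least $-\eps\nu$, and $1-0.502\,\eps\nu^2\le\e^{-z^2/2}\le1$. So $D'(\nu)$ obeys the same upper bound with $0.71$ in place of $0.201$. Integrating, and using $\e^{-h}\ge1-h+0.483\,h^2$, we get
\[
D(\nu)-0.667\,\e^{-h}\le-\tfrac1{3000}+\eps\big(0.0017-\tfrac12(\nu-\nu_0)^2\big)+\eps^2P(\nu),
\]
where $\nu_0=\frac1{12}+0.3335$ and
\[
P(\nu)=0.0105-0.0034\,\nu-0.0396\,\nu^2-0.121\,\nu^3+0.178\,\nu^4.
\]
Here $P(\nu_0)<-0.00118$, $|P'(\nu_0)|<0.048$, and $P''\le1.34$ on $[0,1]$. Expanding $P$ at $\nu_0$ and completing the square, we obtain the upper bound $-\frac1{3000}+0.0017\,\eps-0.0008\,\eps^2$. This is negative for $\eps\le\frac15$.
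\end{proof}

\begin{Lem}\label{small}
Let $S$ be either $\Pi_a-\Pi'_b$, or $\Pi_a+\xi-1$ with $\xi$ Bernoulli and $q=\PP(\xi=0)\in\mathopen]0,\frac14]$, the summands being independent. If $S$ has mean $\mu\ge0$ and variance $v=\sigma^2\in[0.44,1.25]$, then
\[
\sigma\big(\PP(S\le0)-\Phi(-\mu/\sigma)\big)<0.2655 .
\]
\end{Lem}
\begin{proof}
We first show that
\begin{equation}\label{U}
\PP(S\le0)\le U:=\frac12+\e^{-v}\Big(\frac12+\frac9{64}(v^2-\mu^2)\Big)-\frac{\mu(1-\e^{-v})}{2v}.
\end{equation}

In the first case, put $S_u=\Pi_{au}-\Pi'_{bu}$. Since $a\PP(S_u=-1)=b\PP(S_u=1)$, we have $\frac{d}{du}\EE\operatorname{sgn}S_u=\mu\PP(S_u=0)\ge\mu\e^{-vu}$. Also $\PP(S=0)=\e^{-v}I_0(2\sqrt{ab})\le\e^{-v}(1+\frac98ab)$, because $ab=(v^2-\mu^2)/4\le\frac{25}{64}$. Now \eqref{U} follows from $2\PP(S\le0)=1+\PP(S=0)-\EE\operatorname{sgn}S$.

In the second case, put $a_0=\frac{v+\mu}2=a-\frac{q^2}2$ and $b_0=\frac{v-\mu}2=q-\frac{q^2}2$. Then
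\begin{align*}
\e^vU&=1+b_0\frac{\e^v-1}v+\frac9{16}a_0b_0\ge1+b_0(1+v)-\frac{b_0^2}2+b_0\Big(\frac{v^2}6+\frac{a_0}{16}\Big),\\
\e^v\PP(S\le0)&=\e^{pq}(1+qa)\le(1+pq+0.54\,p^2q^2)(1+qa).
\end{align*}
With $v=a+pq$, the difference of the two right sides, divided by $q^2$, equals
\[
\frac{1-a+p^2}2-\frac{q^2}8-pa-0.54\,p^2(1+qa)+\frac{1-q/2}{q}\Big(\frac{v^2}6+\frac{a_0}{16}\Big).
\]
By $q\le\frac14$ and $v^2\ge a^2+2apq$, this is at least $0.445-0.99\,a+\frac7{12}a^2$, which is positive. So \eqref{U} holds again.

Next, $\sigma(U-\Phi(-\mu/\sigma))=\alpha-\beta\mu-\gamma\mu^2+\sigma(\Phi(\mu/\sigma)-\frac12)$, where
\[
\alpha=\sigma\e^{-v}\Big(\frac12+\frac{9v^2}{64}\Big),\qquad\beta=\frac{1-\e^{-v}}{2\sigma},\qquad\gamma=\frac9{64}\sigma\e^{-v}.
\]
If $\beta\ge\beta_0$ and $u>0$, the tangent to $\Phi$ at $u$ gives the upper bound
\begin{equation}\label{tangent}
\alpha+\sigma\big(\Phi(u)-\tfrac12-u\varphi(u)\big)+\frac{(\varphi(u)-\beta_0)^2}{4\gamma}.
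\end{equation}
As functions of $v\le1.25$, $\beta$ is increasing and $\gamma$ is log-concave. Further, $\alpha'$ has the sign of the decreasing polynomial $32-64v+45v^2-18v^3$, so $\alpha$ increases up to $v=0.814\ldots$ and then decreases. This yields the following table, which completes the proof.
\[
\begin{array}{c|cccc|c}
v&\alpha\le&\beta_0&\gamma\ge&u&\eqref{tangent}<\\\hline
{}[0.44,0.50]&0.2296&0.2683&0.0600&0.65&0.2649\\
{}[0.50,0.57]&0.2330&0.2782&0.0600&0.60&0.2652\\
{}[0.57,0.67]&0.2359&0.2877&0.0589&0.55&0.2655\\
{}[0.67,0.85]&0.2372&0.2982&0.0554&0.50&0.2646\\
{}[0.85,1.25]&0.2372&0.3105&0.0450&0.50&0.2641
\end{array}
\]
\end{proof}

\section{Lemmas on extremal laws, proof of the main result}\label{sec4}
Put
\[
K=\sup\,\tau\big(\PP(S\le0)-\Phi(-\mu/\tau)\big).
\]
The supremum is over all $S$ as in \eqref{class}, with mean $\mu$ and variance $v=\sigma^2$, and all $\tau>0$ with $0\le v-\tau^2\le\frac18$. Clearly $K\ge C\ge J_6(6.42)>0.26601>c_0$.

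\begin{Lem}\label{exist}
The supremum $K$ is finite and attained.
\end{Lem}
\begin{proof}
For large $\sigma$, replacing $\sigma$ by $\tau$ in Lemma~\ref{edge} costs $O(\sigma^{-1})$. Since $K>c_0$, the variances along a maximizing sequence are therefore bounded. We may assume $\tau\ge c_0$, and then the means are bounded by Chebyshev's inequality.

Choose representations \eqref{class} in which the parameters of the $\xi_i$, and those of the $\xi_i'$, are decreasing and at most $\frac12$. Each of the two parameter sums is then at most $2v$. Hence the $i$th parameters are $O(1/i)$, and $k$ is bounded. Pass to a subsequence along which $k$, $\tau$, each Bernoulli parameter, $a+\sum\EE\xi_i$, and $b+\sum\EE\xi_i'$ converge. The squares of the parameters beyond the $m$th sum to $O(1/m)$. By Le Cam's Poisson approximation bound, the laws thus converge to a law in $\cC$, together with their means and variances.
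\end{proof}

From now on, $(S,\tau)$ is an arbitrary fixed maximizer. Put
\begin{gather*}
\eta=v-\tau^2,\qquad z=-\frac\mu\tau,\qquad x=\frac{z^2}2,\qquad j=\frac K{\varphi(z)},\\
s=\frac{\mu-j}{2\tau^2},\qquad y=\mu s,\qquad T=\frac{\mu z^2}{4\tau^2}-\frac{3s}2 .
\end{gather*}
The inequality $K>c_0$ then reads
\begin{equation}\label{j}
j>\tfrac23\e^x .
\end{equation}
We normalize mass functions by the factor $\tau/\varphi(z)$. Let $f$ be the normalized mass function of $S$ and, for a Bernoulli factor $\xi$, let $g$ be that of $S-\xi$. Put
\begin{align*}
X&=\nabla f(0)-2s,& A&=\mu(1-s)-2sv=j-y-2s\eta,\\
Y&=\nabla f(2)-2s,& B&=(\mu-1)(1+s)-2sv=j+y-s-1-2s\eta .
\end{align*}
Splitting $\EE[(\mu-S)1_{\{S=n\}}]$ into the contributions of the summands gives
\begin{equation}\label{stein}
(\mu-n)f(n)=a\nabla f(n)+b\nabla f(n+1)+\sum pq\,\nabla g(n),
\end{equation}
where the sum runs over the Bernoulli factors.

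Let $\tilde S$ have a law in $\cC$ with mean $\mu+u$ and variance $v+w$, where $u,w$ are small. The definition of $K$ gives $\PP(\tilde S\le0)\le\Phi(-(\mu+u)/\tilde\tau)+K/\tilde\tau$ for $\tilde\tau^2=\tau^2+w$, with equality for $\tilde S=S$. Taylor expansion yields
\begin{equation}\label{taylor}
\frac\tau{\varphi(z)}\big(\PP(\tilde S\le0)-\PP(S\le0)\big)\le-u+sw+su^2+\frac{Q(u,w)}{2\tau^2}+o(u^2+w^2),
\end{equation}
where $Q(u,w)=ju^2+(1-z^2)uw+Tw^2$.

\begin{Lem}\label{first}
{\rm\textbf{(a)}} If $s<0$, then $\tau=\sigma$.

{\rm\textbf{(b)}} We have $a>0$, $f(0)=1-s$, and $aX=A>0$.

{\rm\textbf{(c)}} We have $f(1)\le1+s$. For each Bernoulli factor, $g(0)=1-(q-p)s$ and $\nabla g(1)\le\nabla g(0)=2s$. Both inequalities are equalities if $b>0$.
\end{Lem}
\begin{proof}
If $\eta>0$, we may keep $S$ and increase $\tau^2$. The same expansion then gives $s\ge0$, which proves (a).

Increase $a$, decrease $b$, or increase $p$ at unit rate. The left side of \eqref{taylor} then changes at the rate $-f(0)$, $-f(1)$, or $-g(0)$, respectively. The mean changes at rate $1$, and the variance at rate $1$, $-1$, or $q-p$. Therefore
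\[
\eps_0:=f(0)-1+s\ge0,\qquad\eps_1:=1+s-f(1)\ge0,\qquad a\eps_0=b\eps_1=0,
\]
and $g(0)=1-(q-p)s$. As $f(0)=g(0)-p\nabla g(0)$ and $f(1)=g(0)+q\nabla g(1)$, we get
\begin{equation}\label{nablag}
\nabla g(0)=2s-\eps_0/p,\qquad\nabla g(1)=2s-\eps_1/q .
\end{equation}

So \eqref{stein} with $n=0$ becomes $A=aX-\eps_0(\mu+b+\sum q)$, the last term being absent if $\eps_0=0$. If $\eps_0>0$, then $a=0$, and $\mu+b+\sum q$ is the largest possible value of $S$. This value is nonnegative, as otherwise $S+1$ would be better than $S$. Thus $A\le aX$, and all claims follow once we show $A>0$.

If $s\ge0$, then $\mu\ge j>\frac23$ and $y+2s\eta\le(\mu-j)(\mu+\frac14)/(2\tau^2)\le x$. If $s<0\le\mu$, then $y\le0$. If $s<0$ and $\mu<0$, then $K/\tau\le1-\Phi(z)\le\varphi(z)/z$, so $y=x+|\mu|j/(2\tau^2)\le x+\frac12$. In each case, $A\ge j-x-\frac12>\frac23\e^x-x-\frac12>0$.
\end{proof}

\begin{Lem}\label{types}
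{\rm\textbf{(a)}} The variable $S$ is of one of the types
\[
{\rm I}\colon\ \Pi_a-k,\qquad{\rm II}\colon\ \Pi_a+\xi-k\ \ (0<p<1),\qquad{\rm III}\colon\ \Pi_a-\Pi'_b-k\ \ (b>0).
\]

{\rm\textbf{(b)}} For types {\rm I} and {\rm II}, we have $k\ge0$ and $B\le0$. For type {\rm III}, we have $B=bY\ge0$, $s<0$, and $\nabla^2f(n)\ge0$ for $n\ge2$.

{\rm\textbf{(c)}} Let $\alpha,\beta,\gamma$ be real, with $\beta=0$ if $b=0$, and $\gamma=0$ if there is no Bernoulli factor. Then
\begin{equation}\label{second}
\tau^2(\alpha^2X+\beta^2Y)\le Q\big(\alpha+\beta+\gamma,\ \alpha-\beta+(q-p)\gamma\big).
\end{equation}
\end{Lem}
\begin{proof}
Suppose there are two Bernoulli factors, with parameters $p$ and $p'$. Let $h$ be the normalized mass function left after removing both, and put $e(n)=\nabla h(n)-2s$. By Lemma~\ref{first},
\begin{gather*}
qe(0)+pe(-1)=0=q'e(0)+p'e(-1),\qquad q'e(1)+p'e(0)\le0,\\
0<X=p\big(q'e(-1)+p'e(-2)\big).
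\end{gather*}
If $p\ne p'$, then $e(0)=0$. If $p=p'$, replace the two parameters by $p\pm\eps$. Then \eqref{taylor} reads $-\eps^2\nabla h(0)\le-2s\eps^2+o(\eps^2)$, so $e(0)\ge0$. In both cases we conclude that $e(-1)\le0$, $e(1)\le0$, and $e(-2)>0$. Hence $\nabla^2h(-1)<0\le\nabla^2h(0)$ and $\nabla^2h(1)\le0$, contradicting Lemma~\ref{shape}. So there is at most one Bernoulli factor.

Replace $(a,b,p)$ by $(a+\alpha,b-\beta,p+\gamma)$ with small $\alpha,\beta,\gamma$. Then $u=\alpha+\beta+\gamma$ and $w=\alpha-\beta+(q-p)\gamma-\gamma^2$, and the first order terms in \eqref{taylor} cancel. The pure second derivatives of the left side are $\nabla f(0)$, $\nabla f(2)$, and $0$. The mixed ones are $\nabla f(1)$, $\nabla g(0)$, and $\nabla g(1)$, and each equals $2s$ whenever it occurs. So the second order term on the left is $su^2-s\gamma^2+\frac12(\alpha^2X+\beta^2Y)$. This proves (c).

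Let $b>0$. Replace $\Pi_b'$ by $\Pi'_{b-\eps}$ plus an independent Bernoulli variable with parameter $\eps$. This multiplies the generating function $\EE\zeta^S$ by $1-\frac{\eps^2}2(\zeta^{-1}-1)^2+O(\eps^3)$, and $(u,w)=(0,-\eps^2)$. So \eqref{taylor} gives $-\frac12\nabla f(2)\le-s$, that is, $Y\ge0$. If there were a Bernoulli factor as well, then \eqref{second} with $(\alpha,\beta,\gamma)=(q,p,-1)$ would give $q^2X+p^2Y\le0$, which is impossible. This proves (a).

For types I and II, $\PP(S\le0)>0$ gives $k\ge0$. Further, \eqref{stein} with $n=1$ and \eqref{nablag} give $B=-(k+1)\eps_1\le0$. For type III, \eqref{stein} gives $B=bY$. Since $\nabla^2f(1)=-X<0\le Y=\nabla^2f(2)$, Lemma~\ref{shape} yields the convexity claim. It implies
\begin{equation}\label{line}
f(n)\ge1+s(2n-1)\qquad\text{for }n\ge1,
\end{equation}
and $f(n)\to0$ forces $s<0$.
\end{proof}

For type II, the choice $(\alpha,\gamma)=(1,-1)$ in \eqref{second} gives
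\begin{equation}\label{meanpres}
\tau^2X\le4p^2T .
\end{equation}

\begin{Lem}\label{sneg}
We have $s<0$, and hence $\tau=\sigma$.
\end{Lem}
\begin{proof}
Suppose $s\ge0$. Then $S$ is of type I or II, and $\mu\ge j>\frac23\e^x$. Thus $\tau^2=\mu^2/z^2>\frac49\e>\frac65$. From $B\le0$ we get $j\le1+s(\frac54-\mu)$. If $j>1$, then $s\le(\mu-1)/(2\tau^2)$; so in any case $j<1.01$. Now \eqref{j} gives $z^2<\frac56$.

For type I, $k=0$ would give $\mu=v\ge\tau^2$ and hence $z^2>\frac65$. So $k\ge1$, $\tau^2\ge k$, and $\frac12\log(a/k)>\frac1{4k}$. Since $\varphi(z)\le\varphi(\mu/\sqrt a)$, Lemma~\ref{local} yields
\[
\log f(0)\ge\frac{13}{18}\cdot\frac1{4k}-\frac1{12k}+\log\frac\tau{\sqrt a}\ge\frac1k\Big(\frac{13}{72}-\frac1{12}-\frac1{16}\Big)>0 .
\]
This contradicts $f(0)=1-s$.

For type II, \eqref{meanpres} gives $0<4T=jz^2/\tau^2-(6-2z^2)s$, and so $s<\frac3{13}jz^2/\tau^2$. We have $z^2/\tau^2<\frac{25}{36}$, $\mu z^2/\tau^2=|z|^3/\tau<\frac{25}{36}$, $a/\tau^2<\frac{53}{48}$, and $\mu+2\eta\le\frac{11}8\mu$. Using \eqref{meanpres} again, we reach the contradiction
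\[
j=aX+s(\mu+2\eta)\le\frac{25}{36}\Big(\frac{53}{48}+\frac{33}{104}\Big)j<j .\qedhere
\]
\end{proof}

We now write $t=-s$. Then $0<t\le1$ by Lemma~\ref{first}(c), and
\begin{equation}\label{now}
\begin{gathered}
j=\mu+2tv,\qquad y=-\mu t,\qquad A=j-y,\qquad B=j+y+t-1,\\
x=\frac{y^2}{y+jt},\qquad Q(-1,3)=j-3+6x+\frac{27}2t+\frac{9\mu^3}{4v^2}.
\end{gathered}
\end{equation}

\begin{Lem}\label{kzero}
It is impossible that $S=\Pi_a-\Pi'_b$ with $b\ge0$, $\mu>0$, and $v\le\frac54$.
\end{Lem}
\begin{proof}
Suppose it is so, and put $r=(1-t)/(1+t)\ge f(1)/f(0)$. Log-concavity gives $f(2)\le f(0)$, so $f(1)=af(0)-bf(2)\ge\mu f(0)$. Thus $r\ge\mu$. By Lemma~\ref{quoted}(d) and convexity in $\mu\in[0,v]$,
\begin{align*}
K=\sigma\PP(S=0)\Big(\mu\frac{1+r}2+v(1-r)\Big)&\le0.469\Big(\mu\frac{1+\mu}2+v(1-\mu)\Big)\\
&\le0.469\max\Big\{v,\frac{v(3-v)}2\Big\}.
\end{align*}
This forces $v>0.44$, and then Lemma~\ref{small} contradicts $K>c_0$.
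\end{proof}

\begin{Lem}\label{notII}
The variable $S$ is not of type {\rm II}.
\end{Lem}
\begin{proof}
Suppose it is. Then $g(n)$ is proportional to $\pi_a(n+k)$, and $g(0)=1+(q-p)t$. Put $w=k-a=p-\mu$. The relations $\nabla g(1)\le\nabla g(0)=-2t$ become
\begin{equation}\label{w}
2ta=g(0)w,\qquad w>0,\qquad w^2+2w\le k .
\end{equation}
Since $a\ge w^2+w$, we obtain $1=t(2a/w-q+p)\ge t(2w+3-2q)$, that is,
\begin{equation}\label{II1}
5t-4qt+2y\le1 .
\end{equation}
Further,
\begin{equation}\label{X}
X=-p\nabla^2g(0)=p\,g(0)\frac{k-w^2}{a^2},\qquad\text{so}\qquad A=2pt\,\frac{k-w^2}w\ge4pt .
\end{equation}
Take $\alpha=2/p-1$ and $\gamma=-2/p$ in \eqref{second}. As $\alpha^2=1+4q/p^2$ and $vX\ge A$, we get $A+16qt\le Q(-1,3)$. By \eqref{now}, this is
\begin{equation}\label{II2}
3+16qt\le y+6x+\frac{27}2t+\frac{9\mu^3}{4v^2}.
\end{equation}

\emph{Case $\mu\le0$.} Here $0\le x\le y$. From $B\le0$ and \eqref{j} we get $t+y+\frac23x<\frac13$. Adding $1.5$ times this to $2.4$ times \eqref{II1} gives $13.5t-9.6qt+6.3y+x<2.9$. Since $y+6x\le6.3y+x$, this contradicts \eqref{II2}.

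\emph{Case $\mu>0$, $k\ge2$.} Here $y<0$, $w<1$, $\mu<1-w$, and $v>k-w$. By \eqref{w}, $t=(1+2qt)w/(2k-w)$. So \eqref{II2} implies
\[
3\le R_k(w):=\frac{27w}{2(2k-w)}+\frac{3(1-w)^2}{k-w}+\frac{9(1-w)^3}{4(k-w)^2}.
\]
This function is convex in $w\in[0,1]$ and decreasing in $k$. The values $R_3(0)=1.25$, $R_3(1)=2.7$, $R_2(0)=2.0625$, and $R_2(\frac23)=2.95+\frac3{64}$ are all below $3$. Hence $k=2$ and $w>\frac23$, so that $3-\sqrt3\le a<\frac43$ by \eqref{w}. Also $1/g(0)=1-(q-p)w/(2a)\le(2+a)/(2a)$, and therefore
\[
\varphi(z)=\frac{\sigma\pi_a(2)}{g(0)}\le\sigma a\e^{-a}\,\frac{2+a}4\le\sqrt{\frac{19}{12}}\cdot0.357\cdot\frac56<0.375 .
\]
But $z^2\le(a-1)^2/a<\frac1{12}$ gives $\varphi(z)>0.38$.

\emph{Case $\mu>0$, $k=1$.} Here $w\le\sqrt2-1$ and $v=1-w+pq\in[0.44,1.25]$. We have $a/g(0)=a-(q-p)w/2\le1$. So \eqref{meanpres}, \eqref{w}, and \eqref{X} give
\[
1+w\le\frac{3pw}v+p\Big(\frac\mu v\Big)^3 .
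\]
If $p\le\frac34$, then $p/v\le\frac34/(\frac{19}{16}-w)<0.97$ and $\mu/v\le p/(1+pq)\le\frac{12}{19}$. This gives $1\le1.91w+0.19$, which is false. So $q<\frac14$, and Lemma~\ref{small} contradicts $K>c_0$.
\end{proof}

\begin{Lem}\label{notIII}
The variable $S$ is not of type {\rm III}.
\end{Lem}
\begin{proof}
Suppose it is. Then $f(0)=1+t$ and $f(1)=1-t>0$. Summing \eqref{line} gives $\sum_{n\ge1}f(n)\ge\kappa/(2t)$, where
\[
\kappa:=2t\max_{m\in\N_0}(m-tm^2)\ge\max\Big\{\frac{1-t^2}2,\ 2t(1-t)\Big\}.
\]
In particular, $\kappa\ge\frac49$ if $t\le\frac23$. Since $j=\sigma M(z)-\sum_{n\ge1}f(n)$, we obtain
\begin{equation}\label{mills}
j+\frac\kappa{2t}\le\sigma M(z).
\end{equation}

\emph{Case $\mu\le0$.} Put $\omega=jt$ and $\ell=2\omega+\kappa$. We have $y\ge0$ and $2t^2v=y+\omega$. So \eqref{mills} and Lemma~\ref{quoted}(a) give
\begin{equation}\label{ell}
\ell^2/\pi-\omega\le y(1-\ell).
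\end{equation}
If $t>\frac23$, then Lemma~\ref{quoted}(d) gives $(1+t)\varphi(z)<0.469$, hence $j>0.94$. Then $\ell>1$ and $\ell^2\ge4\omega t(j+2-2t)>\pi\omega$, contrary to \eqref{ell}. So $t\le\frac23$, and $\ell^2\ge8\omega\kappa>\pi\omega$. Now \eqref{ell} gives $\ell<1$, and hence $\omega<\frac5{18}$.

Next, $t<\frac32\omega$ gives $\ell\ge\frac12+2\omega-\frac98\omega^2$, and so
\[
\ell^2/\pi+\omega\ell-2\omega\ge0.0795-0.864\,\omega+2.915\,\omega^2-2.56\,\omega^3 .
\]
This cubic is convex on $[0,\frac5{18}]$. At $\omega=0.2$ it has the value $0.00282$ and the slope $-0.0052$, so it is positive on that interval. Thus \eqref{ell} implies $y>\omega$. By \eqref{now}, it follows that
\[
x\ge\frac\omega2,\qquad\frac\omega2\le y-x\le\omega,\qquad j>\frac23+\frac\omega3,\qquad t<\frac{3\omega}{2+\omega}<\frac{15}{41}.
\]

Take $(\alpha,\beta)=(1,-2)$ in \eqref{second}. With the Cauchy-Schwarz inequality, we get
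\[
A+4B+4\min\{A,B\}\le(\sqrt A+2\sqrt B)^2\le(a+b)(X+4Y)\le j-3+6x+\tfrac{27}2t .
\]
If $B\le A$, this says $8j\le5+6x-7y+\frac{11}2t\le5-4\omega+\frac{11}2t$. Using $j>\frac23+\frac\omega3$ and $\omega>\frac23t+\frac29t^2$, we deduce $\frac13-\frac{19}{18}t+\frac{40}{27}t^2<0$, which holds for no real $t$. If $B>A$, it says $8j\le1+6x+y+\frac{19}2t<4.8+7x$. This contradicts \eqref{j}, because $\frac{16}3\e^x-7x\ge7(1-\log\frac{21}{16})>5$.

\emph{Case $\mu>0$.} We have $\mu=a-b-k$ and $v=a+b$, and \eqref{stein} takes the form
\begin{equation}\label{rec}
(n+k)f(n)=af(n-1)-bf(n+1).
\end{equation}
Put $r=f(1)/f(0)=(1-t)/(1+t)$ and $m=a/r-br-k$. Multiplying out and using $j=\mu+2tv$ gives
\begin{equation}\label{m}
j=(1-t^2)m-t^2(2k+\mu).
\end{equation}

Suppose $k\le-1$, and put $\nu=-k-1$. Then $r=\sqrt{a/b}\,I_\nu(2\sqrt{ab})/I_{\nu+1}(2\sqrt{ab})$, and Lemma~\ref{quoted}(b) is equivalent to $m\le\frac12$. Substituting $k=2a-v-\mu$ in \eqref{m}, we obtain $(1-t)A+4at^2\le\frac12(1-t^2)$. Since $A=aX\le a(1+3t)$, it follows that
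\[
A\le\frac{(1-t)(1+3t)}{2(1+t)}\le\frac23 .
\]
This contradicts $A>j>\frac23$.

So $k\ge0$. Log-concavity and \eqref{rec} with $n=1$ give $m\le1$, and hence $j\le1$ by \eqref{m}. The second difference of \eqref{rec} at $n=2$ reads $aX+(k+2)Y+b\nabla^2f(3)=4t$. Thus $A\le4t$, that is,
\begin{equation}\label{vbound}
2v\le4-\mu(1+1/t).
\end{equation}
If $v\ge1$, then $t=(j-\mu)/(2v)<\frac12$, and \eqref{mills} gives
\[
z+M(z)\ge2t\sigma+\frac\kappa{2t\sigma}\ge2\sqrt\kappa\ge\frac43 .
\]
The convex function $z+M(z)$ equals $1.25\ldots$ at $0$ and $1.32\ldots$ at $-0.3$. So $v\ge1$ implies $\mu>0.3\,\sigma$. If $v\ge\frac54$, then $\mu>\frac13$ and $t<\frac4{15}$, and \eqref{vbound} gives the contradiction $2v<\frac{29}{12}$. Hence $v<\frac54$. If $k\ge1$, then $v>k+\mu>1$, so $\mu>0.3$ and $v>1.3$, again a contradiction. The remaining case $k=0$ is excluded by Lemma~\ref{kzero}.
\end{proof}

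\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{exist}, \ref{types}, \ref{sneg}, \ref{notII}, and~\ref{notIII}, maximizers exist, and each has $S=\Pi_a-k$ with $k\ge0$ and $\tau=\sigma$. Hence $K=C$.

For a law on $\Z$, the distance $\|F-G\|_\infty$ is attained as $F(n)-G(n)$ or as $G(n)-F(n-)$ for some $n\in\Z$. Translation, and reflection in the second case, therefore give (c). Part (a) follows, because a Bernoulli convolution has finite support and so is not a maximizer.

For (b), consider a maximizer $S=\Pi_a-k$. The inequality $B\le0$ gives $\mu<j\le1-t(1-\mu)$. As $t\le1$, we get $\mu<1$ and $j<1$, and then $z^2<1$ by \eqref{j}. If $k=0$, then $0<\mu=v<1$, which Lemma~\ref{kzero} excludes. So $k\ge1$. Now $f(0)=1+t>1$ and Lemma~\ref{local} give $a>k$. Thus $a\in\mathopen]k,k+1\mathclose[$ is a critical point of $J_k$, and Lemma~\ref{poisson} yields $C=J_k(a)<0.2661$. The lower bound is $C\ge J_6(6.42)$.

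Finally, every Poisson law is a limit of binomial laws, and every binomial law is a limit of hypergeometric laws, with converging means and variances. So $C$ cannot be decreased in either class.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem}]
(a) We have $\sigma^2-\sigma_0^2=\sigma^2/N\le N/(16(N-1))\le\frac18$.

(b) By Lemma~\ref{edge}, the asymptotic constant is at most $c_0$, and $J_k(k)\to c_0$ as $k\to\infty$.

(c) On the interval $[\lfloor\mu\rfloor,\lfloor\mu\rfloor+1\mathclose[$, the function $F$ is constant. By the concavity of $\Phi$ on $[0,\infty\mathclose[$, the function $G$ grows there by at least $\Phi(1/\tau)-\frac12\ge(\Phi(1)-\frac12)/\tau$.
\end{proof}

\end{document}
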